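# A short proof of the Berlyand–Rybalko theorem on stable Ginzburg–Landau vortices with semi-stiff boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berlyand and Rybalko proved that the Ginzburg–Landau equation in an annular domain, with semi-stiff boundary conditions, has arbitrarily many stable solutions with vortices when $\varepsilon$ is small. These solutions have bounded energy, and their vortices lie at distance $o(\varepsilon)$ from the boundary. We give a short, self-contained proof for the full range of degrees, including the energy asymptotics. We minimize a single functional in which the boundary degrees are penalized rather than prescribed. If a minimizer had a wrong degree, multiplying it by one Möbius factor would lower the functional.

## 1. Introduction

### The theorem

Let $A=\Omega\setminus\overline\omega$, where $\Omega,\omega\subset\mathbb R^2$ are smooth, bounded, simply connected domains and $\overline\omega\subset\Omega$. For complex numbers write $a\times a'=\operatorname{Im}(\bar a a')$. The semi-stiff problem is

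$$
\Delta u=\varepsilon^{-2}(|u|^2-1)u\ \text{ in }A,\qquad |u|=1,\quad u\times\partial_\nu u=0\ \text{ on }\partial A. \tag{1}
$$

It is the Euler–Lagrange system of

$$
E_\varepsilon(u)=D(u)+\frac1{4\varepsilon^2}\int_A(1-|u|^2)^2,\qquad D(u)=\frac12\int_A|\nabla u|^2,
$$

on $\mathcal J=\{u\in H^1(A;\mathbb C):|u|=1\text{ on }\partial A\}$. As in [BR], a solution is *stable* if it is a local minimizer of $E_\varepsilon$ in $\mathcal J$ for the $H^1$ norm, and its *vortices* are its zeros.

On each boundary curve, oriented counterclockwise, a map $u\in\mathcal J$ has the degree $\frac1{2\pi}\int u\times\partial_\tau u$. This integral is an $H^{1/2}$–$H^{-1/2}$ pairing, and the degree is an integer [BN]. We write $\deg u=(\deg_0u,\deg_1u)$ for the degrees on $\partial\omega$ and $\partial\Omega$.

Let $V$ be harmonic in $A$, with $V=0$ on $\partial\omega$ and $V=1$ on $\partial\Omega$. The *approximate bulk degree* of [BR] is

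$$
b(u)=\frac1{2\pi}\int_A u\times(\partial_1V\,\partial_2u-\partial_2V\,\partial_1u). \tag{2}
$$

For integers $p,q,d$, put

$$
\mathcal J^{(d)}_{pq}=\{u\in\mathcal J:\ \deg u=(p,q),\ |b(u)-d|\le\tfrac12\},\qquad m_\varepsilon=\inf_{\mathcal J^{(d)}_{pq}}E_\varepsilon .
$$

Let $I_0$ be the minimum of $D$ over maps in $H^1(A;S^1)$ with degrees $(d,d)$. We will see that $I_0=2\pi^2d^2/\operatorname{cap}(A)$, where $\operatorname{cap}(A)=\int_A|\nabla V|^2$.

**Theorem 1.** *Suppose that $d>0$ and $p,q\le d$, or that $d<0$ and $p,q\ge d$. Put*
$$\Lambda=I_0+\pi(|d-p|+|d-q|).$$
*There is $\varepsilon_1>0$ such that (a) and (b) hold for $0<\varepsilon<\varepsilon_1$.*

*(a) The infimum $m_\varepsilon$ is attained, and $m_\varepsilon\le\Lambda$. Every weak $H^1$ limit of a minimizing sequence is a minimizer.*

*(b) Every minimizer is a smooth stable solution of (1). It has zeros if $(p,q)\neq(d,d)$.*

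*Moreover, any minimizers $u_\varepsilon$ satisfy the following as $\varepsilon\to0$.*

*(c) Both $E_\varepsilon(u_\varepsilon)$ and $D(u_\varepsilon)$ tend to $\Lambda$. Up to subsequences, $u_\varepsilon$ converges weakly in $H^1$ to a minimizer for $I_0$.*

*(d) For each $\gamma>0$, $|u_\varepsilon|\to1$ uniformly on $\{\operatorname{dist}(\cdot,\partial A)\ge\gamma\varepsilon\}$. In particular, all zeros are at distance $o(\varepsilon)$ from $\partial A$.*

Taking $d=p=1$ and $q=0,-1,\dots,1-M$ gives the following.

**Corollary 2.** *For every $M$ and all sufficiently small $\varepsilon$, problem (1) has at least $M$ stable solutions with vortices, no two of which differ by a constant factor. As $\varepsilon\to0$, their energies stay bounded and their vortices are at distance $o(\varepsilon)$ from $\partial A$.*

These statements contain Theorems 1, 3 and 4 of [BR], in the arXiv numbering.

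### Earlier proofs

The boundary degrees can jump under weak convergence. By the *price lemma* of Berlyand and Mironescu [BM], each unit jump costs at least $\pi$ in energy. The main difficulty is the *insertion inequality*: one must lower a boundary degree of a given solution at a cost strictly less than $\pi$. This strategy goes back to Brezis and Coron [BC].

Berlyand and Rybalko [BR] use induction on $|d-p|+|d-q|$. A blow-up analysis of the preceding minimizer gives a boundary point where $u\times\partial_\tau u>0$. They then build a test map as a Fourier series, using the phase and the stream function of that minimizer as coordinates.

The simplest complete proof I know of is due to Dos Santos [DS], who also treats several holes. He derives the lower energy bound from the price lemma, and finds the boundary point by applying Helly's theorem to monotone phases. His test map is local, but it is still built in coordinates that depend on the solution. He uses a second bubble construction to bound $m_\varepsilon$ and to show that limits of minimizing sequences minimize in their own classes. Both proofs also quote interior Ginzburg–Landau estimates that are uniform in $\varepsilon$.

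Rodiac and Sandier [RS] devoted a separate paper to the insertion inequality. Their result, as restated in [DR], needs only $u\times\partial_\tau u>-u\cdot\partial_\nu u$ at one point, and does not require $u$ to solve the equation.

### What is new

The theorem is that of [BR]. The contribution here is the proof, which makes two main simplifications.

1. **The test map is a product.** We multiply the solution by a cut-off Möbius map. Such products are the usual way to change a degree at cost $\pi+o(1)$; see [BR, Appendix B]. The exact identity (7) below shows that they already give the strict inequality, by a sign and a scaling. No adapted coordinates, auxiliary linear problem or series are needed.

2. **There is only one minimization.** We minimize $E_\varepsilon+\pi|\deg_0u-p|+\pi|\deg_1u-q|$, in the spirit of the relaxed energies of [BBC]. The upper bound then comes from a vortex-free map. This removes the induction, the second bubble construction and the analysis of noncompact minimizing sequences.

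We keep Dos Santos's ideas of applying the price lemma as $\varepsilon\to0$ and of ruling out a monotone boundary phase. The latter is reduced to one change of variables.

No result of Ginzburg–Landau theory is assumed. Besides the integrality of the degree, Theorem 1 uses only conformal mapping, compact Sobolev and trace embeddings, and linear elliptic estimates. The routine regularity of local minimizers, which [BR] quotes from Berlyand and Mironescu, is proved in the appendix. Section 5 shows that the argument also covers several holes.

## 2. Degrees and lower semicontinuity

Complex conjugation preserves $E_\varepsilon$ and reverses the signs of $\deg$ and $b$. We may therefore assume $d>0$.

The domain $A$ is conformally equivalent, smoothly up to the boundary, to a round annulus $\{e^{y+ix}:0<y<L\}$. So we work on the cylinder

$$
\Sigma=(\mathbb R/2\pi\mathbb Z)\times(0,L),\qquad z=x+iy .
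$$

Its boundary circles $\Gamma_0=\{y=0\}$ and $\Gamma_1=\{y=L\}$ correspond to $\partial\omega$ and $\partial\Omega$, and both are oriented by increasing $x$. Integrals are over $\Sigma$ unless indicated otherwise.

In these coordinates $D$ keeps its form, $V=y/L$, $\operatorname{cap}(A)=2\pi/L$, and

$$
E_\varepsilon(u)=D(u)+\frac1{4\varepsilon^2}\int\kappa\,(1-|u|^2)^2,\qquad b(u)=\frac1{2\pi L}\int u\times u_x .
$$

Here the area factor $\kappa$ is smooth and positive on $\overline\Sigma$. Problem (1) becomes

$$
\Delta u=\varepsilon^{-2}\kappa\,(|u|^2-1)u\ \text{ in }\Sigma,\qquad |u|=1,\quad u\times u_y=0\ \text{ on }\partial\Sigma. \tag{3}
$$

Every local minimizer of $E_\varepsilon$ in $\mathcal J$ is smooth on $\overline\Sigma$, solves (3), and satisfies $|u|\le1$; see the appendix.

Weak continuity and weak closedness always refer to sequences in $H^1$. By the compact embeddings, $b$ and the potential term of $E_\varepsilon$ are weakly continuous, and $\mathcal J$ is weakly closed.

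Write $\operatorname{Jac}u=u_x\times u_y$. For smooth $u$,

$$
2\operatorname{Jac}u=\partial_x(u\times u_y)-\partial_y(u\times u_x). \tag{4}
$$

Multiplying by $1-y/L$ or by $y/L$ and integrating gives

$$
\deg_0u=b(u)+\frac1\pi\int\Big(1-\frac yL\Big)\operatorname{Jac}u,\qquad
\deg_1u=b(u)-\frac1\pi\int\frac yL\operatorname{Jac}u. \tag{5}
$$

With the left sides read as boundary pairings, these identities extend by density to all of $H^1$. They show that $\deg$ is norm-continuous, and hence locally constant, on $\mathcal J$.

If $|u|=1$ a.e. in $\Sigma$, then $\operatorname{Jac}u=0$, so $b(u)=\deg_0u=\deg_1u$ is an integer. If this integer is $d$, expanding the square gives

$$
D(e^{-idx}u)=D(u)-d\int u\times u_x+\pi Ld^2=D(u)-\pi Ld^2 .
$$

Thus $I_0=\pi Ld^2$, and the minimizers for $I_0$ are exactly the maps $ce^{idx}$ with $|c|=1$.

For vectors of degrees, $|\cdot|$ denotes the $\ell^1$ norm. The next lemma is a form of the price lemma of [BM]; compare also [HM].

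**Lemma 3.** *For each $\mathbf k\in\mathbb Z^2$, the functional $D(u)+\pi|\deg u-\mathbf k|$ is weakly lower semicontinuous on $\mathcal J$.*

*Proof.* It is the maximum, over $\alpha,\beta\in\{-1,1\}$, of
$$D(u)+\pi\alpha(\deg_0u-k_0)+\pi\beta(\deg_1u-k_1).$$
By (5), this expression equals, up to an additive constant,

$$
\int\Big(\frac12|\nabla u|^2+\zeta\operatorname{Jac}u\Big)+\pi(\alpha+\beta)\,b(u),\qquad \zeta=\alpha\Big(1-\frac yL\Big)-\beta\frac yL .
$$

Since $|\zeta|\le1$ and $|\operatorname{Jac}u|\le\frac12|\nabla u|^2$, the integral is a continuous nonnegative quadratic form in $\nabla u$. It is therefore weakly lower semicontinuous. The last term is weakly continuous. ∎

## 3. Lowering a degree costs less than $\pi$

In this section $\varepsilon$ and $u$ are fixed, and constants may depend on both.

**Lemma 4.** *Let $u\in C^\infty(\overline\Sigma)$ solve (3), with $|u|\le1$. Suppose that $u\times u_x>0$ at some point of $\Gamma_j$. Then for small $t>0$ there are maps $v_t\in\mathcal J$ such that*

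$$
\deg_jv_t=\deg_ju-1,\qquad \deg_{1-j}v_t=\deg_{1-j}u,\qquad E_\varepsilon(v_t)<E_\varepsilon(u)+\pi,
$$

*and $v_t\rightharpoonup u$ in $H^1$ as $t\to0$.*

*Proof.* After a translation in $x$, and the reflection $y\mapsto L-y$ if necessary, we may assume that $j=0$ and that the point is $z=0$. Define

$$
h(x,y)=\int_0^y(u\times u_x)(x,s)\,ds .
$$

By (3), $\operatorname{div}(u\times\nabla u)=0$ in $\Sigma$ and $u\times u_y=0$ on $\Gamma_0$. Hence $u\times\nabla u=(h_y,-h_x)$. By the hypothesis, there are $c>0$ and $0<r<\frac12\min(L,\pi)$ such that

$$
h\ge cy\quad\text{in }U=\{|z|<r,\ y>0\}. \tag{6}
$$

**The energy of a product.** Let $w$ be smooth on $\overline\Sigma$, with $|w|=1$ on $\Gamma_0$ and $w=1$ near $\Gamma_1$. We claim that

$$
E_\varepsilon(uw)-E_\varepsilon(u)=\int\Big(\frac12|u|^2|\nabla w|^2+2h\operatorname{Jac}w+\frac{\kappa}{4\varepsilon^2}|u|^4(1-|w|^2)^2\Big). \tag{7}
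$$

This is a variant of the splitting in [LM]. The proofs in [BR] and [DS] factor out $|u|$, whereas we factor out $u$ itself.

Put $\sigma=|w|^2-1$, which vanishes on $\partial\Sigma$. Pointwise,

$$
|\nabla(uw)|^2-|\nabla u|^2=|u|^2|\nabla w|^2+2(u\times\nabla u)\cdot(w\times\nabla w)+\Big[\sigma|\nabla u|^2+\tfrac12\nabla|u|^2\cdot\nabla\sigma\Big],
$$

$$
(1-|uw|^2)^2-(1-|u|^2)^2=|u|^4\sigma^2+\Big[2\sigma|u|^2(|u|^2-1)\Big].
$$

Testing (3) with $\sigma u$ gives

$$
\int\Big(\sigma|\nabla u|^2+\tfrac12\nabla|u|^2\cdot\nabla\sigma+\varepsilon^{-2}\kappa\,\sigma|u|^2(|u|^2-1)\Big)=0 .
$$

So the two bracketed terms cancel in $E_\varepsilon(uw)-E_\varepsilon(u)$. Next, by (4),

$$
\int(u\times\nabla u)\cdot(w\times\nabla w)=\int\big(h_y\,w\times w_x-h_x\,w\times w_y\big)=2\int h\operatorname{Jac}w .
$$

There are no boundary terms, because $h=0$ on $\Gamma_0$ and $w=1$ near $\Gamma_1$. This proves (7).

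**The factor.** Let

$$
B_t(z)=\frac{\bar z+it}{\bar z-it}=B_1(z/t).
$$

This is an anticonformal bijection from the upper half-plane onto the unit disc. Along the real axis it has modulus one, and its phase decreases by $2\pi$. We have

$$
2\operatorname{Jac}B_t=-|\nabla B_t|^2,\qquad
\frac12\int_{\mathbb R\times(0,\infty)}|\nabla B_t|^2=\pi,\qquad
0\le1-|B_t|^2=\frac{4ty}{|z+it|^2}\le\frac{4t}{|z+it|}. \tag{8}
$$

On $\{|z|\ge r,\ y\ge0\}$, the function $B_t-1=2it/(\bar z-it)$ is $O(t)$ in $C^1$.

Fix a smooth real function $\chi$ that equals $1$ near $\{|z|\le r\}$ and is supported in $\{|z|<2r\}$. Using the principal logarithm, define on $\overline\Sigma$

$$
w_t=\begin{cases}B_t,&|z|\le r,\\ \exp(\chi\log B_t),&r\le|z|\le2r,\\ 1,&\text{elsewhere.}\end{cases}
$$

Then $w_t$ is smooth, $|w_t|=1$ on $\partial\Sigma$, and $w_t=1+O(t)$ in $C^1$ outside $U$. Its degree on $\Gamma_0$ is $-1+O(t)$, hence equal to $-1$ for small $t$.

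Thus $v_t=uw_t$ lies in $\mathcal J$ and has the required degrees. It is bounded in $H^1$ and tends to $u$ pointwise in $\Sigma$, so $v_t\rightharpoonup u$.

**The estimate.** Take $w=w_t$ in (7). Outside $U$ the integrand is $O(t^2)$. Inside $U$, by (6), (8) and $|u|\le1$, its first two terms add up to

$$
\Big(\frac12|u|^2-h\Big)|\nabla B_t|^2\le\Big(\frac12-cy\Big)|\nabla B_t|^2 .
$$

Using (8) again, we obtain

$$
E_\varepsilon(v_t)-E_\varepsilon(u)\le\pi-c\int_Uy\,|\nabla B_t|^2+Ct^2\int_U\frac{1}{|z+it|^2}+Ct^2 .
$$

For $t\le1$, scaling gives
$$\int_Uy\,|\nabla B_t|^2=t\int_{U/t}y\,|\nabla B_1|^2\ge t\int_Uy\,|\nabla B_1|^2 .$$
Also $\int_U|z+it|^{-2}=O(\log(1/t))$, because $|z+it|^2\ge|z|^2+t^2$. Hence, with some $c'>0$,

$$
E_\varepsilon(v_t)-E_\varepsilon(u)\le\pi-c't+C't^2\log(1/t)<\pi
$$

for small $t$. ∎

## 4. Proof of Theorem 1

Write $\mathbf p=(p_0,p_1)=(p,q)$ and $\mathbf d=(d,d)$. Consider

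$$
G_\varepsilon(u)=E_\varepsilon(u)+\pi|\deg u-\mathbf p|\qquad\text{on}\qquad\mathcal K=\{u\in\mathcal J:|b(u)-d|\le\tfrac12\}.
$$

The set $\mathcal K$ is weakly closed. The functional $G_\varepsilon$ is coercive, and it is weakly lower semicontinuous by Lemma 3. So its set $\mathcal M_\varepsilon$ of minimizers is nonempty, and

$$
\min_{\mathcal K}G_\varepsilon\le G_\varepsilon(e^{idx})=\Lambda. \tag{9}
$$

We show that, for small $\varepsilon$, every element of $\mathcal M_\varepsilon$ has degrees $\mathbf p$. Take any sequence $\varepsilon_n\to0$ and any $u_n\in\mathcal M_{\varepsilon_n}$.

**Step 1: the limit.** By (9), after passing to a subsequence, $\deg u_n=\mathbf k$ is constant and $u_n\rightharpoonup u_*\in\mathcal K$, with $|u_*|=1$ a.e. Since $b(u_*)$ is an integer, $b(u_*)=d$ and $\deg u_*=\mathbf d$.

The triangle inequality, the definition of $I_0$, Lemma 3 and (9) give

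$$
\begin{aligned}
\Lambda&\le I_0+\pi|\mathbf d-\mathbf k|+\pi|\mathbf k-\mathbf p|\\
&\le D(u_*)+\pi|\mathbf d-\mathbf k|+\pi|\mathbf k-\mathbf p|\\
&\le\liminf D(u_n)+\pi|\mathbf k-\mathbf p|\\
&\le\limsup E_{\varepsilon_n}(u_n)+\pi|\mathbf k-\mathbf p|\ \le\ \Lambda .
\end{aligned}
$$

Equality therefore holds throughout. Consequently

$$
p_j\le k_j\le d\ \ (j=0,1),\qquad u_*=ce^{idx},\qquad G_{\varepsilon_n}(u_n)\to\Lambda,\qquad \varepsilon_n^{-2}\int(1-|u_n|^2)^2\to0. \tag{10}
$$

Since $b(u_n)\to d$, for large $n$ the set $\mathcal K$ contains a neighbourhood of $u_n$ in $\mathcal J$. The penalty is locally constant, so $u_n$ is a local minimizer of $E_{\varepsilon_n}$ in $\mathcal J$. In particular, it is a smooth solution of (3) with $|u_n|\le1$.

**Step 2: for large $n$, $u_n\times\partial_xu_n>0$ somewhere on each $\Gamma_j$.** Suppose instead that $u_n\times\partial_xu_n\le0$ on all of $\Gamma_j$, along a subsequence. On $\Gamma_j$ write $u_*\bar u_n=e^{i\psi_n(x)}$, with $\psi_n$ smooth on $[0,2\pi]$. Then

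$$
\psi_n'=d-u_n\times\partial_xu_n\ge d,\qquad \psi_n(2\pi)-\psi_n(0)=2\pi(d-k_j).
$$

So every Lipschitz function $f\ge0$ on $S^1$ satisfies

$$
d\int_{\Gamma_j}f(u_*\bar u_n)\,dx\le\int_0^{2\pi}f(e^{i\psi_n})\,\psi_n'\,dx=(d-k_j)\int_0^{2\pi}f(e^{is})\,ds. \tag{11}
$$

By compactness of the trace, $u_*\bar u_n\to1$ in $L^2(\Gamma_j)$. The left side of (11) therefore tends to $2\pi d\,f(1)$. Since $d>0$, this is a contradiction when $f(1)=1$ and $f$ has sufficiently small integral.

**Step 3: $\mathbf k=\mathbf p$.** Otherwise $k_j>p_j$ for some $j$, by (10). Fix a large $n$. By Step 2, Lemma 4 applies to $u_n$ on $\Gamma_j$. The resulting maps $v_t$ lie in $\mathcal K$ for small $t$, since $b(v_t)\to b(u_n)\in(d-\frac12,d+\frac12)$.

Passing from $u_n$ to $v_t$ lowers the penalty by exactly $\pi$ and raises the energy by less than $\pi$. This contradicts $u_n\in\mathcal M_{\varepsilon_n}$.

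**Step 4: existence, stability and asymptotics.** The sequences $\varepsilon_n$ and $u_n$ were arbitrary. Hence, for all small $\varepsilon$, every element of $\mathcal M_\varepsilon$ lies in $\mathcal J^{(d)}_{pq}$ and is a smooth stable solution.

Now $\mathcal J^{(d)}_{pq}\subset\mathcal K$, and $G_\varepsilon=E_\varepsilon$ on $\mathcal J^{(d)}_{pq}$. Therefore $m_\varepsilon=\min_{\mathcal K}G_\varepsilon\le\Lambda$, and the minimizers for $m_\varepsilon$ are exactly the elements of $\mathcal M_\varepsilon$. A minimizing sequence for $m_\varepsilon$ is also minimizing for $G_\varepsilon$, so its weak limits lie in $\mathcal M_\varepsilon$.

This proves (a) and the first assertion of (b). Part (c) follows from (10).

**Step 5: the zeros.** Distances to the boundary in $A$ and in $\Sigma$ are comparable, so it suffices to prove (d) in $\Sigma$. Take any points $z_\varepsilon$ with $\operatorname{dist}(z_\varepsilon,\partial\Sigma)\ge\gamma\varepsilon$. On the unit disc put $W_\varepsilon(z)=u_\varepsilon(z_\varepsilon+\gamma\varepsilon z)$.

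We have $|W_\varepsilon|\le1$ and $|\Delta W_\varepsilon|\le\gamma^2\max\kappa$. By the interior gradient estimate, the maps $W_\varepsilon$ are uniformly Lipschitz on $\{|z|\le\frac12\}$. By (c),
$$\int_{|z|<1}(1-|W_\varepsilon|^2)^2\le(\gamma\varepsilon)^{-2}\int(1-|u_\varepsilon|^2)^2\to0 .$$
Hence $|u_\varepsilon(z_\varepsilon)|=|W_\varepsilon(0)|\to1$, which proves (d).

In particular, $|u_\varepsilon|\to1$ uniformly on $\Sigma'=\{L/3<y<2L/3\}$. For small $\varepsilon$, the winding number of $u_\varepsilon$ is therefore the same on all horizontal circles in $\Sigma'$, and it equals

$$
\frac3{2\pi L}\int_{\Sigma'}\frac{u_\varepsilon\times\partial_xu_\varepsilon}{|u_\varepsilon|^2}.
$$

By the weak convergence in (c), this integer tends to $d$, so it equals $d$ for small $\varepsilon$. If $p\ne d$, then $u_\varepsilon$ must vanish between $\Gamma_0$ and $\Sigma'$. If $q\ne d$, it must vanish between $\Sigma'$ and $\Gamma_1$. This completes (b), and the proof of Theorem 1. ∎

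## 5. Several holes

This section is not needed for Theorem 1. It shows that the shorter proof also gives the extension in [DS].

Let $A$ be a smooth bounded domain with outer boundary $\Gamma_0$ and inner boundary curves $\Gamma_1,\dots,\Gamma_N$. In this section, orient every curve so that $A$ lies on its left. Let $V_j$ be the harmonic function equal to $1$ on $\Gamma_j$ and to $0$ on the other curves. Define $b_j$ by (2), with $V_j$ in place of $V$.

Fix $\mathbf d\in\mathbb Z^{N+1}$ with $\sum d_j=0$. By [BBH, Chapter I], $D$ has a minimizer $u_{\mathbf d}$ among maps in $H^1(A;S^1)$ with degrees $\mathbf d$. It is smooth on $\overline A$ and unique up to a constant factor.

**Theorem 5.** *Let $\mathbf p\in\mathbb Z^{N+1}$. Suppose that, whenever $p_j\ne d_j$, the function $(d_j-p_j)\,u_{\mathbf d}\times\partial_\tau u_{\mathbf d}$ is positive somewhere on $\Gamma_j$. Then, for small $\varepsilon$, $E_\varepsilon$ attains its infimum on*
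$$\{u\in\mathcal J:\ \deg u=\mathbf p,\ \ |b_j(u)-d_j|\le\tfrac13\text{ for }1\le j\le N\}.$$
*The minimizers are stable solutions of (1), and their energy tends to $D(u_{\mathbf d})+\pi|\mathbf d-\mathbf p|$.*

Since $\int_{\Gamma_j}u_{\mathbf d}\times\partial_\tau u_{\mathbf d}=2\pi d_j$, the hypothesis on $\Gamma_j$ holds whenever $d_j(d_j-p_j)>0$. This includes the degrees treated in [DS, Theorem 2].

*Proof.* In place of (5), Stokes' formula gives
$$\deg_ju=b_j(u)+\frac1\pi\int_AV_j\operatorname{Jac}u .$$
Since $V_j\ge0$ and $\sum V_j=1$, we have $\sum b_j=0$ and $|\sum\pm V_j|\le1$ for every choice of signs. So Lemma 3 holds with the same proof.

Minimize $G_\varepsilon$ under the stated constraints on the $b_j$, and compare with $u_{\mathbf d}$. Step 1 shows that $u_*=cu_{\mathbf d}$, that each $k_j$ lies between $p_j$ and $d_j$, and that $u_n$ is a local minimizer for large $n$.

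Suppose that $k_j\ne p_j$. After complex conjugation if necessary, $p_j<k_j\le d_j$. Then $u_*\times\partial_\tau u_*\ge\delta>0$ on some arc $I\subset\Gamma_j$.

Assume that $u_n\times\partial_\tau u_n\le0$ on $\Gamma_j$ along a subsequence. The phase $\psi_n$ of $u_*\bar u_n$ then satisfies $\psi_n'\ge\delta$ on $I$, and
$$\int_I\psi_n'\le\int_I|\partial_\tau u_*|+2\pi|k_j|\le2\pi K$$
for an integer $K$ independent of $n$. As in (11), we get $\delta|I|f(1)\le K\int_0^{2\pi}f(e^{is})\,ds$ for all Lipschitz $f\ge0$, which is impossible.

So $u_n\times\partial_\tau u_n>0$ somewhere on $\Gamma_j$ for large $n$. The construction in Lemma 4 and the boundary regularity argument are local, so they apply in a collar of $\Gamma_j$ mapped conformally onto a cylinder. Step 3 now gives a contradiction, and Step 4 concludes the proof. ∎

## Appendix: regularity of local minimizers

This is the standard bootstrap, included for completeness. The linear estimates can be found in [GM] and [GT].

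Fix $\varepsilon$, and let $u$ be a local minimizer of $E_\varepsilon$ in $\mathcal J$. Use the variations $u+t\varphi$ with $\varphi\in C_c^\infty(\Sigma;\mathbb C)$, and $ue^{it\eta}$ with $\eta\in C^\infty(\overline\Sigma;\mathbb R)$. They give the equation in (3) and

$$
\int(u\times\nabla u)\cdot\nabla\eta=0. \tag{12}
$$

Since $H^1\subset L^s$ for every $s<\infty$, we have $\Delta u\in L^2(\Sigma)$, and $u$ is smooth in the interior.

*The modulus tends to $1$ at the boundary.* By symmetry, consider points $x_n+iy_n$ with $y_n\downarrow0$. Put $W_n(z)=u(x_n+y_nz)$ on $Q=\{|z|<2,\ y>0\}$. Both $\nabla W_n$ and $\Delta W_n$ tend to $0$ in $L^2(Q)$. By Poincaré's inequality, $W_n-c_n\to0$ in $H^1(Q)$ for some constants $c_n$.

Since $|W_n|=1$ on the flat side of $Q$, the trace inequality gives $|c_n|\to1$. The interior $H^2$ estimate gives $W_n(i)-c_n\to0$. Hence $|u(x_n+iy_n)|\to1$.

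*The bound $|u|\le1$.* Wherever $|u|>1$, we have
$$\tfrac12\Delta|u|^2=|\nabla u|^2+\varepsilon^{-2}\kappa|u|^2(|u|^2-1)>0 .$$
So $|u|$, which is continuous on $\overline\Sigma$, cannot have a maximum greater than $1$.

*Smoothness up to the boundary.* In a small half-disc around a boundary point, write $u=\rho e^{i\phi}$, with $\rho,\phi\in H^1$ and with $\rho\ge\frac12$ continuous. By (12), $\operatorname{div}(\rho^2\nabla\phi)=0$ with the weak Neumann condition. After even reflection, this equation holds in the full disc. Its coefficient is continuous and positive, so $\nabla\phi\in L^s_{\rm loc}$ for every $s<\infty$.

The modulus solves
$$\Delta\rho=\rho|\nabla\phi|^2+\varepsilon^{-2}\kappa\rho(\rho^2-1),$$
with $\rho=1$ on the flat side. Hence, locally up to that side, $\rho\in W^{2,s}$ for every $s<\infty$, and so $\rho\in C^{1,\alpha}$. Schauder estimates, applied alternately to $\phi$ and $\rho$, give smoothness. Finally, (12) gives $u\times u_y=0$ on $\partial\Sigma$. ∎
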